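\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nom}{\mathrm{nom}}

\begin{document}

\title[Sharp growth of the vorticity support]
{A nonnegative planar Euler vorticity whose support grows like $t^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q31; Secondary 76B47, 35B40.}
\keywords{Two-dimensional Euler equations; confinement of vorticity; vortex patches.}

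\begin{abstract}
Cao, Fan and Wang showed that the support radius of a nonnegative, integrable, compactly supported planar Euler vorticity is $O(t^{1/4})$. We prove that this rate is attained by a single solution at all times. The vorticity is a countable sum of disjoint patches and lies in $L^p$ for some $p>1$. A three-vortex cluster, steered by a nested sequence of smaller clusters, pushes ever lighter vortices outward. Each patch is kept nearly circular for all time by further clusters, which cancel the resonant forcing of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

A planar vorticity of one sign conserves its center and its moment of inertia. These laws keep most of the circulation in a fixed disk, but they allow smaller and smaller portions of it to drift away. Upper bounds for this drift have been studied for three decades. In this paper we construct a solution that spreads as fast as the best of them permits.

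\subsection{The problem and earlier results}

We study the equations
\[
 \partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad
 \mathbf u(t,\mathbf x)=\frac1{2\pi}\int_{\mathbb R^2}
 \frac{(\mathbf x-\mathbf y)^\perp}{|\mathbf x-\mathbf y|^2}\,\omega(t,\mathbf y)\dd\mathbf y,
\]
with nonzero, nonnegative, compactly supported $\omega_0\in L^1(\mathbb R^2)$. As in \cite{BBC,CFW}, a solution is a weakly continuous path in $L^1$ such that, for all $\varphi\in C_c^\infty(\mathbb R^2)$,
\begin{equation}\label{weak}
 \int\varphi\,\omega(t)-\int\varphi\,\omega_0
 =\int_0^t\!\!\iint\mathcal H_\varphi(\mathbf x,\mathbf y)\,\omega(s,\mathbf x)\omega(s,\mathbf y)\dd\mathbf x\dd\mathbf y\dd s,
\end{equation}
where
\[
 \mathcal H_\varphi(\mathbf x,\mathbf y)=\frac{[\nabla\varphi(\mathbf x)-\nabla\varphi(\mathbf y)]\cdot(\mathbf x-\mathbf y)^\perp}{4\pi|\mathbf x-\mathbf y|^2}.
\]
If $\omega$ is bounded in $L^p$ for some $p>1$, this is equivalent to the usual weak formulation for the velocity \cite{BBC}. Let $R(t)$ be the largest distance from the center of vorticity to a point of $\supp\omega(t)$.

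Marchioro \cite{Mar} obtained $R(t)=O(t^{1/3})$ for bounded vorticity; see \cite{LL} for $L^p$, $p>2$. Iftimie, Sideris and Gamblin \cite{ISG} lowered this to $O((t\log t)^{1/4})$, and Serfati replaced the logarithm by any of its iterates \cite[Remark~2]{Ift}. Cao, Fan and Wang \cite[Theorem~1.1]{CFW} then proved that every nonnegative solution of \eqref{weak} satisfies
\begin{equation}\label{upper}
 R(t)^2\leq R(0)^2+\frac{16}{\sqrt{27\pi}}\sqrt{J_0t},
\end{equation}
where $J_0$ is the moment of inertia about the center.

Growth for all time is known when the vorticity changes sign \cite{ISG,Zba}. For one sign, the closest result is due to Fan, Guo and Luo \cite{FGL}. For every $N$ they find a patch in the unit disk whose diameter exceeds $N$ at some time. They drive a passive particle outward with three point vortices and then apply the finite-time approximation of \cite{MP}, so the patch depends on $N$. We know of no earlier example in the literature of a nonnegative $L^1$ solution with compact initial support and $\sup_tR(t)=\infty$.

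\subsection{Main result}

\begin{theorem}\label{main}
There are $p>1$, $c>0$ and a nonnegative solution $\omega\in C([0,\infty);L^1\cap L^p)$ of \eqref{weak}, with unit circulation and initial support in the unit disk, such that
\[
 R(t)\geq c\,t^{1/4}\qquad\text{for all }t\geq0.
\]
It has the form $\omega(t)=\sum_n\omega_n\mathbf 1_{\mathcal P_n(t)}$, with constants $\omega_n>0$ and disjoint $C^2$ Jordan domains $\mathcal P_n(t)$ that move with the fluid.
\end{theorem}

\begin{corollary}\label{cor}
For this solution, both $R(t)$ and $\operatorname{diam}\supp\omega(t)$ lie between two positive multiples of $(1+t)^{1/4}$. In particular, the bound $O(t^{1/4})$ of \cite{CFW} cannot be replaced by $o(t^{1/4})$, even for a fixed solution or along a sequence of times.
\end{corollary}

\begin{remark}
The constants $\omega_n$ are unbounded, and we do not claim that the solution is the only one with its initial data. The corresponding question for bounded vorticity, recorded for patches in \cite{FGL}, is not settled here.
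\end{remark}

\begin{table}[htbp]
\centering
\caption{Growth of the support of nonnegative vorticity in the plane.}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Solutions & Estimate\\
\midrule
Marchioro \cite{Mar} & all, $L^\infty$ & $R(t)=O(t^{1/3})$\\
Iftimie--Sideris--Gamblin \cite{ISG} & all, $L^p$, $p>2$ & $R(t)=O((t\log t)^{1/4})$\\
Cao--Fan--Wang \cite{CFW} & all, $L^1$ & $R(t)=O(t^{1/4})$\\
Fan--Guo--Luo \cite{FGL} & one patch for each $N$ & diameter $>N$ at some time\\
Theorem~\ref{main} & one solution, $L^p$ for some $p>1$ & $R(t)\geq ct^{1/4}$ for all $t$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main steps of the proof}

A particle at $re^{i\vartheta}$, far from a core with complex quadrupole moment $Q$, satisfies $\dot r\approx r^{-3}\Im(Qe^{-2i\vartheta})$. If the mean of $Q$ follows the particle, then $r^4$ grows linearly. The difficulty is to sustain this forever with integrable vorticity. The core must move aperiodically, and such motion excites the infinitely many boundary modes of every patch. Moreover, the particle must belong to the support, although no fixed amount of circulation can escape. We use three devices.

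The first is a \emph{cluster} of three vortices near a resonant periodic orbit with nonzero mean quadrupole. Its orientation is steered by changing its energy. The work is done by the central vortex, which is itself a much smaller cluster. The smaller cluster behaves as a rotating pendulum in the strain of its parent. An arbitrarily weak control therefore changes its mean quadrupole by a fixed amount, and the nesting can be continued indefinitely.

The second is a \emph{unit}, which stands in for a point vortex. It consists of a small patch and a chain of clusters accumulating at one point outside the patch. We continue the Schwarz function of the patch boundary up to that point. An explicit contour integral then gives quadrupole signals for the chain that cancel the resonant forcing of all boundary modes at once.

Finally, infinitely many light units accompany the escaping particle. They leave it one at a time, and each is then held at its own radius by a weak signal from the core. The resulting infinite tree of equations is solved by the Schauder--Tychonoff theorem.

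Several ingredients come from elsewhere. Driving a distant particle with three vortices is the idea of \cite{FGL}, although our orbit and mechanism are different. Phase locking of this kind is familiar from autoresonance \cite{FS}, and patches are steered by external harmonic controls in \cite{GH}. We use the splitting of the Schwarz function \cite{Dav,WZ}, pseudoanalytic extension \cite{Dyn}, and the instability of collinear vortex equilibria \cite{Rob}. Vortices on infinitely many scales appear in recent proofs of nonuniqueness \cite{Choi,HQSZ}. Patches that stay coherent in quasi-periodic motion are constructed by KAM methods in \cite{BHM}; our argument involves no small divisors.

Section~\ref{tree} sets up the tree. Sections~\ref{clusters} and~\ref{units} treat clusters and units. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{growth}.

\section{A tree of vortices}\label{tree}

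\subsection{Bodies and their equations of motion}

We identify $\mathbb R^2$ with $\mathbb C$ and work with the mass distribution $\sigma=\omega\dd\mathbf x/2\pi$. Its \emph{field} is $f(z)=\int(z-y)^{-1}\dd\sigma(y)$, and particles obey $\dot{\bar z}=-if(z)$. We write $\sat y=\max\{-1,\min\{y,1\}\}$, and $a\asymp b$ if $a/b$ lies between positive constants. Differential equations hold for almost every $t\geq0$.

Let $m>0$ be the small number of Lemma~\ref{torus} below, and put $L=20/m$. A \emph{body} is a path $\varrho(t)$ of probability measures on $\{|y|\leq2\}$, with barycenter $0$, such that
\begin{equation}\label{lip}
 \Bigl|\int\varphi\dd\varrho(t)-\int\varphi\dd\varrho(t')\Bigr|\leq L|t-t'|\sup_{|y|\leq2}|D^2\varphi|
\end{equation}
for all smooth $\varphi$. Its \emph{quadrupole} is $Q=\int y^2\dd\varrho$. To \emph{place} it with mass $\mu$, size $s$ and center $z(t)$ is to form
\[
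 \sigma(t)=\mu\,(z(t)+s\,\cdot)_\#\,\varrho(\mu t/s^2).
\]
This is the scaling of the Euler equations. The body's own units of time and quadrupole are $s^2/\mu$ and $\mu s^2$; we use the same letter for a quantity in either system of units. For $|w|\geq3s$, the field of $\sigma$ at $z(t)+w$ is
\begin{equation}\label{far}
 \mu w^{-1}+Qw^{-3}+O(\mu s^3|w|^{-4}),\qquad\text{with time derivative }O(L\mu^2|w|^{-3})\text{ at fixed }w.
\end{equation}

An \emph{ambient field} is a function $f(t,z)$, holomorphic for $|z|<4$ and defined up to a function of $t$. Its \emph{strain} is $K=-f'(t,0)$, and its \emph{torque} on a body is
\[
 \mathcal T=2\Im\int yf\dd\varrho=-2\Im(KQ)+O(\sup|f''|).
\]
We call $f$ \emph{$\lambda$-slow} if
\[
 0<|K|\leq\lambda^2,\qquad|f''|\leq\lambda|K|,\qquad|\partial_tf'|\leq\lambda^2|K|.
\]

Suppose that $\varrho=\sum_j\sigma_j$ is a sum of placed bodies, its \emph{children}, with $\sum\mu_j=1$ and $\sum\mu_jz_j=0$. If the supports lie in $\{|y|\leq2\}$, $|\dot z_j|\leq10$ and $\sum\mu_j^2\leq1-m$, then $\varrho$ is again a body. Indeed, $\nabla\varphi(0)$ does not contribute, and the constant in \eqref{lip} is at most $20+(1-m)L=L$. These conditions will hold for all clusters and units below.

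The ambient field $f_j$ of the $j$th child is $f$ plus the fields of the other children. The Euler equations require
\begin{equation}\label{centers}
 \dot{\bar z}_j=-\frac i{\mu_j}\int f_j\dd\sigma_j+i\int f\dd\varrho.
\end{equation}
Let $\mathcal T_j=2\Im\int(y-z_j)f_j\dd\sigma_j$. Since $y/(y-y')+y'/(y'-y)$ is real, \eqref{centers} implies
\begin{equation}\label{balance}
 \frac{\mathrm d}{\mathrm dt}\sum_j\mu_j|z_j|^2+\sum_j\mathcal T_j=\mathcal T.
\end{equation}

\subsection{The fixed point problem}

The nodes of the tree are as follows.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Node & Children\\
\midrule
root & one steered cluster and infinitely many units\\
cluster, steered or aligned & one aligned cluster and two units\\
unit & one patch and infinitely many steered clusters\\
patch & none\\
\bottomrule
\end{tabular}
\end{center}
Every cluster receives a \emph{request} from its parent: a real function $r(t)$ if it is aligned, and a complex function $q(t)$ if it is steered. In its own units, its quadrupole is to satisfy, respectively,
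\begin{align}
 Q&=(r+e)\frac{\bar K}{|K|},&&|e|\leq8,\quad\Bigl|\int_t^{t'}e\Bigr|\leq\epsilon_1(|t'-t|+\theta^{-2}),\label{A}\\
 Q&=q+e+\dot D,&&|e|\leq\eta,\quad|D|+|\dot D|\leq3\theta^{-2}.\label{S}
\end{align}
The parameters $\epsilon_1,\theta,\eta$ are specified later.

Every node other than the root carries \emph{trial data}: a body and some auxiliary functions, ranging over a convex set. For a cluster these functions are $e$, or $e$ and $D$, subject to the bounds in \eqref{A} or \eqref{S}. The right side of the identity in \eqref{A} or \eqref{S}, formed with the trial functions, is the \emph{nominal quadrupole} $Q^\nom$.

We go down the tree from the root. Each node uses its ambient field, its request and the trial data to determine the centers of its children. It passes to each child the field $f_j$, computed from the trial bodies, and a request if needed. It also produces new data for itself. Except for patches, its new body is the sum of the placed trial bodies of its children.

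A \emph{fixed point} is a choice of trial data that is reproduced at every node. The new $e$ and $D$ will make the identity in \eqref{A} or \eqref{S} hold for the new body, so $Q^\nom=Q$ at a fixed point. To obtain bounds for arbitrary trial data, we add to \eqref{centers} some terms that are later shown to vanish at a fixed point.

\section{Clusters with a prescribed quadrupole}\label{clusters}

\subsection{A resonant three-vortex motion}

Consider point vortices with masses $(\mu_0,\mu_1,\mu_2)=(1-2m,m,m)$ and barycenter $0$. They obey $\mu_j\dot{\bar z}_j=-2i\partial_{z_j}E$, where $E=\sum_{j<l}\mu_j\mu_l\log|z_j-z_l|$. We call this the free flow, and set
\[
 I=\sum\mu_j|z_j|^2,\qquad Q_p=\sum\mu_jz_j^2,\qquad\Sigma=\frac m{(z_0-z_1)^2}+\frac m{(z_0-z_2)^2}.
\]

\begin{lemma}\label{torus}
For small $m>0$ there is an invariant torus close to $\{|z_1|^2=\frac12,\ |z_2|=1\}$ with the following properties. Normalize $E$ and $I$ to vanish on it. Near it there are smooth coordinates $(E,I,\alpha,\phi)$, with $\alpha,\phi$ angles, in which rotations translate $\phi$ and the frequencies $\dot\alpha\neq0$ and $\dot\phi$ depend only on $(E,I)$. Moreover,
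\[
 \dot\phi=a_1E+a_2I+O(E^2+I^2),\qquad a_1a_2\neq0.
\]
On the torus, the $\alpha$-average of $Q_p$ is $Q_*e^{2i\phi}$ with $Q_*>0$. The strain at each vortex does not vanish, and $|\Sigma|$ is not constant.
\end{lemma}

\begin{proof}
Eliminate $z_0$ and write $z_j=\sqrt{I_j}\,e^{i\vartheta_j}$. The system is smooth in $m$ up to $m=0$, where $\dot\vartheta_j=1/I_j$. There, $E/m$ and $I/m$ reduce to $\frac12\log(I_1I_2)$ and $I_1+I_2$, which are independent for $I_1\neq I_2$. Their level tori, and angles on them that advance uniformly, depend smoothly on $m$. At $m=0$ we take $\alpha=\vartheta_1-\vartheta_2$ and $\phi=2\vartheta_2-\vartheta_1$, so that $\dot\phi=2/I_2-1/I_1$. This vanishes at $(\frac12,1)$, with differential proportional to $2\,\mathrm dI_1-\mathrm dI_2$. The differentials of the two integrals are proportional to $2\,\mathrm dI_1+\mathrm dI_2$ and $\mathrm dI_1+\mathrm dI_2$. This gives the torus and $a_1a_2\neq0$.

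For $\{j,l\}=\{1,2\}$ we have $z_j\dot{\bar z}_j=-i(1+R_j)$, where
\[
 R_j=m\Bigl(\frac{z_j}{z_j-z_l}-\frac{z_l}{z_j}-3\Bigr)+O(m^2).
\]
Hence $\frac{\mathrm d}{\mathrm dt}(z_j^3\bar z_j)=iz_j^2(2+3\bar R_j-R_j)$. Averaging over a period gives $\langle z_j^2\rangle=\frac12\langle z_j^2(R_j-3\bar R_j)\rangle$. Insert $z_1=2^{-1/2}e^{2i\alpha}+O(m)$ and $z_2=e^{i\alpha}+O(m)$, and expand in powers of $z_1/z_2$. We find $\langle z_1^2\rangle=\frac3{16}m+O(m^2)$, $\langle z_2^2\rangle=-\frac34m+O(m^2)$ and $\langle z_0^2\rangle=O(m^3)$. Thus $\langle Q_p\rangle=-\frac9{16}m^2+O(m^3)\neq0$ at $\phi=0$, and we shift the origin of $\phi$.

Finally, the strains are $z_j^{-2}+O(m)$ for $j=1,2$, and $\Sigma=m(z_1^{-2}+z_2^{-2})+O(m^2)$.
\end{proof}

Fix $m$. For the pendulum $\psi'=v$, $v'=-G\sin\psi$, consider the rotation with $v>0$ and $\frac12v^2-G\cos\psi=|G|h$, where $h>1$. The time average of $e^{i\psi}$ on it is $\sgn(G)\mathcal M(h)$, where
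\[
 \mathcal M(h)=\frac{\int_0^{2\pi}\cos\psi\,(h+\cos\psi)^{-1/2}\dd\psi}{\int_0^{2\pi}(h+\cos\psi)^{-1/2}\dd\psi}=-\frac1{4h}+O(h^{-3}).
\]
This is analytic in $1/h$. We can therefore fix an interval $[r_-,r_+]$ on which the equation $r=\sgn(a_2)Q_*\mathcal M(h)$ has a smooth solution $h(r)>1$. Put $q_0=Q_*/16$.

\subsection{The construction at a cluster}

The children of a cluster are an aligned cluster of mass $\mu_0$ and size $\theta$, and two units of mass $m$ and size $s_u\leq\theta^2$. We allow three kinds of input.
\begin{enumerate}
\item[(a)] The cluster is aligned, $f$ is $C_a\theta$-slow, $C_a^{-1}\leq|K|/\theta^2\leq C_a$, $r\in[r_-,r_+]$ and $|\dot r|\leq C_a\theta^2$.
\item[(b)] The cluster is steered, $0<\eta\leq\eta_0$, $f$ is $\eta^2$-slow, $|q|\leq q_0$, and
\begin{equation}\label{notorque}
 \Bigl|\int_t^{t'}Kq\Bigr|\leq\theta+\frac\eta2\int_t^{t'}|K|\qquad\text{for }t<t'.
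\end{equation}
\item[(c)] The cluster is steered, $\eta=0$, $|f'|+|\partial_tf'|\leq\theta^4$ and $|q|\leq q_0$.
\end{enumerate}

\begin{proposition}\label{cluster}
There are $C_a,\epsilon_1,\theta,\eta_0$, independent of $s_u$, for which the construction below is defined for all time, for any such input and any trial data. The new data are admissible, the aligned child receives an input of type (a), and the units receive $Cs_u$-slow fields.

At a fixed point, $|\int_0^t\mathcal T|\leq1$ in cases (a) and (b). The centers then satisfy \eqref{centers}, provided that the two units obey the same torque bound and, in case (c), $|\int_0^t\mathcal T|\leq\theta^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: The equations.} We introduce a variable $J$, with $\dot J=\mathcal T$ in cases (a), (b) and $J=0$ in case (c). We also introduce a target energy $E_*$, defined in Steps 3 and 4. Initially $I=J$, $E=E_*$ and $\alpha=\phi=0$.

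The centers solve \eqref{centers} with two additions. The first is the Hamiltonian vector field of $-\frac12\Re((Q_0^\nom-Q_0)\Sigma)$, where $Q_0^\nom$ and $Q_0$ are the nominal and trial quadrupoles of the aligned child, treated as coefficients. By \eqref{far}, the equations are then the free flow, plus the Hamiltonian field of
\[
 -\tfrac12\Re(KQ_p+Q_0^\nom\Sigma),
\]
plus $O(\theta^3)$. The second addition is the restoring field
\[
 -C_1\theta^2\chi\bigl((I-J)/\theta^{3/2}\bigr)\,\partial_I,
\]
where $\chi$ is odd, nondecreasing and Lipschitz, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. All other contributions to $\dot I-\dot J$ are $O(\theta^2)$. A large $C_1$ therefore ensures $|I-J|\leq2\theta^{3/2}$.

\emph{Step 2: Control of the energy.} Let $\mathcal L$ denote differentiation along the free flow. The request to the aligned child is
\[
 r_c=\tfrac12(r_-+r_+)+r_1\sat\bigl((E_*-E)/\theta^{3/2}\bigr)\,\mathcal L|\Sigma|,
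\]
with $r_1>0$ so small that $r_c\in[r_-,r_+]$. The strain on that child is $\Sigma+O(\theta^2)$. If $e_c$ is its trial error, then near the torus
\[
 \dot E=\frac12\Re(K\mathcal LQ_p)+\frac{\mu_0\theta^2}2\Bigl(r_c\,\mathcal L|\Sigma|+\Re\frac{e_c\bar\Sigma\,\mathcal L\Sigma}{|\Sigma|}\Bigr)+O(\theta^3).
\]
Integrate over an interval of length $T$ on which $E\leq E_*-\theta^{3/2}$. The term with $K$, and the constant part of $r_c$, are derivatives of quantities of size $O(\theta^2)$, up to $O(\theta^3)$. By \eqref{A} and integration by parts on unit intervals, $e_c$ contributes $O(\epsilon_1\theta^2(T+1))$. Since $|\Sigma|$ is not constant, the term with $r_1$ contributes at least $\theta^2(3\gamma T-C)$ for some $\gamma>0$.

Fix $\epsilon_1$ small. Then, for small $\theta$, the energy increases by at least $\theta^2(2\gamma T-C)$. The case $E\geq E_*+\theta^{3/2}$ is symmetric. Thus, as long as $|\dot E_*|\leq\gamma\theta^2$ and $|E_*|+|J|=O(\theta)$, we have $|E-E_*|\leq2\theta^{3/2}$, and hence
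\begin{equation}\label{slow}
 \dot\phi=a_1E_*+a_2J+O(\theta^{3/2}),\qquad Q=e^{2i\phi}\bigl(Q_*+\tilde Q(\alpha)\bigr)+O(\theta),
\end{equation}
where $\tilde Q$ has mean zero. Steps 3 and 4 verify these two conditions.

The strains on the three children are bounded above and below. By \eqref{far}, the derivatives $f_j''$ and $\partial_tf_j'$ near their centers are bounded, and so is $\dot r_c$. For small $\theta$ these bounds depend only on $m$. Rescaling gives the asserted inputs for the children, with $C_a$ depending only on $m$.

\emph{Step 3: The aligned case.} Use the time $\tau=\theta t$, and put
\[
 \psi=2\phi+\arg K,\qquad n=\frac{2a_1E_*}\theta,\qquad v=n+\frac{2a_2J}\theta,\qquad G=\frac{4a_2Q_*|K|}{\theta^2},
\]
\[
 \Delta=\tfrac12v^2-G\cos\psi-|G|h(r).
\]
Define $E_*$ by
\[
 \frac{\mathrm dn}{\mathrm d\tau}=u:=-|a_1|\gamma\sat(v\Delta+n),
\]
and choose $E_*(0),J(0)$ so that initially $n=\Delta=0$ and $v>0$. Then $|\dot E_*|\leq\gamma\theta^2$.

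On a $\tau$-interval of bounded length, $G$ and $r$ vary by $O(\theta)$, while $\alpha$ rotates at speed $\asymp1/\theta$. By \eqref{slow} and one integration by parts in the term with $\tilde Q$, the variables $(\psi,v,n)$ follow a solution of
\[
 \psi'=v,\qquad v'=u-G\sin\psi,\qquad n'=u
\]
with constant $G,r$. The error is $o(1)$ as $\theta\to0$, uniformly in the data.

For this limiting system, $\frac12(\Delta^2+n^2)'=u(v\Delta+n)\leq0$. Near $\Delta=n=0$ the function $v$ is not constant on any interval. Hence $\Delta^2+n^2$ decreases strictly in unit time unless it vanishes. By compactness, for each small $y>0$ the decrease is bounded below when $y\leq\Delta^2+n^2\leq2y$. So $\Delta^2+n^2=o(1)$ for all time along the true motion. In particular $|E_*|+|J|=O(\theta)$.

The new error is $e=QK/|K|-r$. By the choice of $h(r)$, its mean over a $\tau$-interval of any fixed length $T$ is $O(1/T)+o(1)$. Choosing $T$ large and then $\theta$ small gives \eqref{A}.

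\emph{Step 4: The steered case.} Let $J(0)=D(0)=0$, and define the new data by
\[
 e=i\eta\sat(J/\theta)\,\bar K/|K|,\qquad\dot D=Q-q-e,
\]
with $e=0$ in case (c). For a small constant $v_0>0$, define $E_*$ by
\[
 a_1E_*+a_2J=\frac{\theta v_0}{1+\Re(\bar we^{2i\phi})},\qquad w=-\frac D{2(|D|^2+\theta^{-4})^{1/2}}.
\]
We have $|w|<\frac12$ and $\dot w=O(\theta^2)$. Hence $|\dot E_*|\leq\gamma\theta^2$ if $v_0$, and then $\theta$ and $\eta_0$, are small.

One turn of $2\phi$ takes time $\asymp1/\theta$. By \eqref{slow}, the mean of $Q$ over it is $\frac12Q_*w+o(1)$. If $|D|\geq\theta^{-2}$, then $|w|\geq\frac13$, whereas $|q+e|\leq Q_*/8$. So $|D|$ decreases over such a turn, and $|D|\leq2\theta^{-2}$ always. This gives \eqref{S}.

In case (b), $\dot J=-2\Im(K(q+e+\dot D))+O(\eta^2|K|)$. On an interval where $J\geq\theta$, the term $e$ contributes $-2\eta\int|K|$. Use \eqref{notorque} for $q$, and integrate the term $\dot D$ by parts. For small $\eta_0$, the total increase of $J$ is at most $3\theta$. By symmetry, $|J|\leq4\theta$.

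\emph{Step 5: Fixed points.} The bound on $\int_0^t\mathcal T=J(t)-J(0)$ has been proved. At a fixed point the first addition to \eqref{centers} vanishes. In the units of the parent, $\sum_j|\int_0^t\mathcal T_j|\leq C\theta^2$. As long as the restoring field vanishes, \eqref{balance} therefore gives $|I-J|\leq C\theta^2<\theta^{3/2}$. So it vanishes for all time.
\end{proof}

From now on $\epsilon_1$ and $\theta$ are fixed, and constants may depend on them.

\section{Patches that remain nearly circular}\label{units}

In this section we construct a unit in a $\nu^{-2}$-slow field, where $\nu$ is large. It is convenient to give the patch mass $1$, so that the total mass lies between $1$ and $3$. This is a fixed rescaling of time and affects only constants.

\subsection{A hyperbolic chain}

For small $\epsilon>0$ let $g_j=\epsilon^{j-1}$ for $j\geq1$. Put $X_0=0$, $X_j=1+g_j$, $\mu_0=1$ and $\mu_j=k_j(X_{j+1}-X_j)^2$. The gaps $d_j=z_{j+1}-z_j$ of point vortices with these masses obey $\dot{\bar d}_j=-id_jB_j$, where
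\[
 B_j=\frac{\mu_j+\mu_{j+1}}{d_j^2}-\sum_{l\neq j,j+1}\frac{\mu_l}{(z_j-z_l)(z_{j+1}-z_l)}.
\]
Suppose that $k_j\asymp1$ for $j\leq2$, that $k_{j+1}/k_j\in[1.9,2.1]$ for $j\geq2$, and that $d_j$ is close to $X_{j+1}-X_j$ in ratio. Up to relative errors $O(\epsilon)$ in each term,
\begin{equation}\label{B}
 B_0=\frac{1+\mu_1}{d_0^2},\qquad
 B_1=\frac{\mu_1}{d_1^2}-\frac1{d_0(d_0+d_1)},\qquad
 B_j=\frac{\mu_j}{d_j^2}-\sum_{1\leq l<j}\frac{\mu_l}{d_l^2}-\frac1{(d_0+d_1)^2}
\end{equation}
for $j\geq2$. At $z=X$, the equations $B_0=B_1=B_2=\cdots$ therefore read
\[
 k_1=1+O(\epsilon),\qquad k_2=\tfrac52+O(\epsilon),\qquad k_{j+1}/k_j=2+O(\epsilon)\quad(j\geq2).
\]
The error terms are continuous in the product topology of the unknowns $k_1,k_2,k_{j+1}/k_j$. The Schauder--Tychonoff theorem gives a solution, with common value $B_j=\Omega=\frac12+O(\epsilon)$. We subtract the barycenter from the $X_j$. Then
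\begin{equation}\label{equil}
 \sum_{l\neq j}\frac{\mu_l}{X_j-X_l}=\Omega X_j,\qquad
 \Sigma_j:=\sum_{l\neq j}\frac{\mu_l}{(X_j-X_l)^2}\asymp k_j\quad(j\geq1).
\end{equation}

Define $\varsigma\in(1,2)$ by $\epsilon^{2-\varsigma}=\frac13$, so that $g_j^\varsigma=3^{j-1}g_j^2$. Set
\[
 \delta=\nu^{-1/2},\qquad\beta=\nu^{-5/4},\qquad\eta=\nu^{-1/4},\qquad\kappa_j=\beta g_j^{\varsigma+3}.
\]
The child with index $0$ is the patch. It has size $\delta$, and we require its trial body to satisfy $|Q|\leq\delta$ in its own units. Its field then differs from that of a point by $O(\nu^{-3/2})$ at unit distance. The child $j\geq1$ is a steered cluster with tolerance $\eta$, whose size is given by $\mu_js_j^2=\kappa_j$. Thus
\begin{equation}\label{sizes}
 s_j\leq C\beta^{1/2}g_j,\qquad s_j^2/\mu_j\leq C\beta g_j.
\end{equation}

We describe the centers by the variables
\[
 d_j=(X_{j+1}-X_j)e^{\xi_j},\qquad\zeta_j=\xi_j-\xi_{j-1}\ \ (j\geq1),\qquad A=\frac1{I_0}\sum\mu_jX_jz_j,
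\]
where $I_0=\sum\mu_jX_j^2$. With $\|\zeta\|=\sup_j0.6^{-j}|\zeta_j|$, we have $\xi_0=\log A+O(\|\zeta\|)$, so $(A,\zeta)$ determines the configuration.

The trial data of the unit include a function $\xi_*$ with $\xi_*(0)=0$, $|\Re\xi_*|\leq\epsilon$ and $|\dot\xi_*|\leq1$. We first solve the equations for $\zeta$ given by \eqref{centers}, with $A$ replaced by $e^{\xi_*}$. We then solve the equation for $A$, with $A(0)=1$, after adding to $\dot A$ the restoring term $-\chi A$, where
\[
 \chi=\delta\sgn(|A|-1)\bigl(\bigl||A|-1\bigr|-\delta\bigr)_+.
\]
The new value of $\xi_*$ is $\log A$.

\begin{lemma}\label{chain}
Fix $\epsilon$ small, and let $\nu$ be large. These equations have a solution for all $t\geq0$, canonically determined by the data, with
\[
 \|\zeta\|\leq C\beta,\quad|\dot\zeta_j|\leq Ck_j0.6^j,\quad\bigl||A|-1\bigr|\leq2\delta,\quad\dot A=i\Omega A+O(\delta),\quad|\ddot z_j|\leq C.
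\]
Each cluster receives a $C\beta^{1/2}$-slow field.
\end{lemma}

\begin{proof}
By homogeneity, $\tilde B_j=e^{2\xi_j}B_j$ is a holomorphic function of $\zeta$, equal to $\Omega$ at $0$. Equation \eqref{centers} gives
\[
 \dot{\bar\xi}_j=-ie^{-2\Re\xi_j}\tilde B_j+n_j,
\]
where $n_j$ collects the ambient field and the effects of finite size. A cluster $l<j$ contributes $O(\kappa_l/g_l^4)$ to $n_j$, and a cluster $l\geq j$ contributes $O(\kappa_l/g_j^4)$. So $n_j=O(\beta)$. By Cauchy's estimate, its Lipschitz constant in $\zeta$ is also $O(\beta)$.

Linearizing \eqref{B}, we obtain
\[
 \dot{\bar\zeta}_j=2i(\hat k_j\zeta_j+\Omega\Re\zeta_j)+\tfrac52i\,\mathbf 1_{j=2}\,\zeta_1+\mathcal E_j+n_j-n_{j-1},
\]
with $\hat k_1=\frac34$ and $\hat k_j=1+\sum_{l<j}k_l$ for $j\geq2$. The remainder $\mathcal E_j$ vanishes at $\zeta=0$. On $\|\zeta\|\leq\epsilon$ its Lipschitz constant is at most $C\epsilon k_j0.6^j$, with $C$ absolute. Indeed, the term of $\tilde B_j$ with index $l<j$ has size $k_l$ (where $k_0=1$) and depends only on $\zeta_{l+1},\zeta_{l+2},\dots$, and $\sum_{l\leq j}k_l0.6^l\leq Ck_j0.6^j$.

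For $\zeta_j=u+iv$, the diagonal linear part is $\dot u=-2\hat k_jv$, $\dot v=-2(\hat k_j+\Omega)u$. It is hyperbolic, with rate $\asymp k_j$. Integrate the stable component from $t=0$ with zero data, and the unstable component from $+\infty$. This inverse has norm $C/k_j$, and the term $\zeta_1$ is triangular. For fixed small $\epsilon$ and large $\nu$, the contraction principle gives a unique $\zeta$ in the ball. It satisfies the stated bounds, since $k_j0.6^j\geq c$.

Write $z_j=AX_j+z_j'$. Then $\sum\mu_jX_jz_j'=0$ and $|z_j'-z_l'|\leq C\beta|X_j-X_l|$. In the equation for $A$, the terms linear in $z'$ cancel by \eqref{equil}. Using \eqref{far}, we get
\begin{equation}\label{Aeq}
 \dot{\bar A}=-\frac{i\Omega}A-\frac i{I_0A^3}\sum_{j\geq1}\Sigma_jQ_j-\chi\bar A+O(\nu^{-3/2}),
\end{equation}
where $Q_j=O(\kappa_j)$ are the trial quadrupoles. Hence $\frac{\mathrm d}{\mathrm dt}|A|=O(\beta)-\chi|A|$. This gives $|\chi|\leq C\beta$, $|\dot\chi|\leq C\beta\delta$, and the bounds for $A$.

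Differentiating the equations and using \eqref{far} gives $|\ddot A|\leq C$ and $|\ddot\zeta_j|\leq Ck_j^2$. So $|\ddot d_j|\leq Ck_j^2g_j$, which is summable. Finally, the strain on cluster $j$ satisfies $|K_j|\asymp k_j$. In its moving frame, $|f_j''|\leq Ck_j/g_j$ and $|\partial_tf_j'|\leq Ck_j^2$. The last assertion follows from \eqref{sizes}.
\end{proof}

\subsection{The moment of inertia}\label{inertia}

The trial data also include functions $P_j(t)$ with
\begin{equation}\label{P}
 \nu|P_j|/g_j+|\dot P_j|\leq\tfrac12q_0\kappa_j.
\end{equation}
They will control the patch. The request to cluster $j$ is $\dot P_j$, to which we add, for $j=1$ only,
\[
 q^\circ=i\nu^{-11/8}\sat(\nu J)\,\bar K/|K|,
\]
with $J$ defined below. Thus $Q_j^\nom=\dot P_j+\dot D_j+e_j+\mathbf 1_{j=1}q^\circ$. By \eqref{S} and \eqref{sizes},
\begin{equation}\label{errors}
 |e_j|\leq\eta\kappa_j,\qquad|\dot D_j|\leq C\kappa_j,\qquad|D_j|\leq C\beta g_j\kappa_j.
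\end{equation}

The quadrupole of the unit is $Q=I_0A^2+\sum_{j\geq1}Q_j+O(\nu^{-3/2})$. Compute $\frac{\mathrm d}{\mathrm dt}(A^3\bar A)$ from \eqref{Aeq} and solve for $A^2$. The term $\chi A^3\bar A$ is the derivative of a bounded function up to $O(\beta\delta)$, because $A$ rotates and $\chi$ is slow. We find
\[
 Q=\mathcal Q[Q_\bullet]+\dot Y_1+O(\nu^{-3/2}),\qquad
 \mathcal Q[Q_\bullet]=\sum_{j\geq1}\Bigl(\Bigl(1+\frac{\Sigma_j}{2\Omega}\Bigr)Q_j-\frac{3\Sigma_j}{2\Omega}\frac{A^2}{\bar A^2}\,\bar Q_j\Bigr),
\]
with $|Y_1|\leq C$. Define
\[
 \dot J=\mathcal T+2\Im\bigl(K\mathcal Q[Q_\bullet-Q_\bullet^\nom]\bigr),\qquad J(0)=0.
\]
Then $|\dot J|\leq C|K|$, so $|\dot q^\circ|\leq C\nu^{-4}$. Integrating by parts, and using \eqref{P} and \eqref{errors}, gives
\[
 \mathcal Q[Q_\bullet^\nom]=c_1q^\circ+\dot Y_2+O(\nu^{-3/2}),\qquad c_1=1+\Sigma_1/2\Omega>0,\qquad|Y_2|\leq C.
\]
Since the ambient field is $\nu^{-2}$-slow, it follows that
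\[
 \frac{\mathrm d}{\mathrm dt}\bigl(J+2\Im(K(Y_1+Y_2))\bigr)=-|K|\bigl(2c_1\nu^{-11/8}\sat(\nu J)+O(\nu^{-3/2})\bigr).
\]
Therefore
\begin{equation}\label{J}
 |J|\leq2/\nu.
\end{equation}

We check that the clusters receive inputs of type (b). We have $C\beta^{1/2}\leq\eta^2$, and the requests are bounded by $q_0\kappa_j$. For the part $\dot P_j$, condition \eqref{notorque} follows by integration by parts, since $|K_jP_j|\leq C\kappa_j/\nu$ and $|\dot K_jP_j|\leq C|K_j|\kappa_j/\nu$. For $q^\circ$, we use $K_1=\Sigma_1A^{-2}+O(\beta)$ and the rotation of $A$. They give $|\int_t^{t'}K_1q^\circ|\leq C\kappa_1\nu^{-1/8}(1+\delta|t'-t|)$, which suffices for large $\nu$.

\subsection{A linear control problem}

Let $z_\infty=\lim z_j$ and $a=z_\infty-z_0$. We use the variable $x=(z-z_0)/a$, in which the patch is at $0$ and the clusters are at points $x_j$. By Lemma~\ref{chain}, $|a|=1+o(1)$ and
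\begin{equation}\label{xj}
 x_j=1+g_j(1+O(\beta)),\qquad|\dot x_j|\leq C(1.26)^jg_j,\qquad|\ddot x_j|+|\dot a|+|\ddot a|\leq C.
\end{equation}
Consider the Lipschitz domain
\[
 \mathcal U=\{x:|x|<e^{|\arg x|/100}\},\qquad|\arg x|\leq\pi,
\]
and let $d(x)$ be the distance to $\partial\mathcal U$. On $\mathcal U$ we have $|x-x_j|\asymp|x-1|+g_j$. For noninteger $\alpha<5$ and $F$ holomorphic in $\mathcal U$, put
\[
 \|F\|_\alpha=\sum_{n<6}|F^{(n)}(0)|+\sup_{\mathcal U}d^{6-\alpha}|F^{(6)}|,
\]
with a supremum over $t$ understood. For $\alpha>0$ this is equivalent to the $C^\alpha(\overline{\mathcal U})$ norm, by Cauchy's estimates and integration toward the boundary. The operator $x\partial_x$ lowers the index by one. Its inverse modulo constants, $\mathcal IF=\int_0^x(F(y)-F(0))\dd y/y$, raises it by one. Summing geometric series gives, for $n\geq1$ and $\alpha+n>0$,
\begin{equation}\label{poles}
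 \Bigl\|\sum_jc_j(x-x_j)^{-n}\Bigr\|_\alpha\leq C\sup_j|c_j|g_j^{-\alpha-n}.
\end{equation}

Let $\mathsf K(u)=(u-1)^{-3}$. The next lemma says that the chain can remove any resonant forcing.

\begin{lemma}\label{control}
There is a linear map $F\mapsto(W,(\mathsf p_j))$ such that
\begin{equation}\label{linear}
 W_t+i\nu x\partial_x\Bigl(W+\sum_j\mathsf p_j(t)\mathsf K(x/x_j)\Bigr)=F-F(t,0)
\end{equation}
and, with $C$ independent of $\nu$,
\[
 \nu\|W\|_{\varsigma+1}+\|W_t\|_\varsigma+\sup_{j,t}\frac{\nu|\mathsf p_j|/g_j+|\dot{\mathsf p}_j|}{g_j^{\varsigma+3}}\leq C\|F\|_\varsigma.
\]
\end{lemma}

\begin{proof}
Normalize $\|F\|_\varsigma=1$, and extend $F$ by zero for $t<0$. A second primitive of $\mathcal IF$ belongs to $C^{\varsigma+3}(\overline{\mathcal U})$. Whitney's linear operator \cite[Chapter~VI]{Ste} extends it to a $C^{\varsigma+3}$ function supported in $\{|y|<e^{1/10}\}$, whose $\bar\partial$ derivative is $O(d^{\varsigma+2})$. Differentiating the Cauchy--Pompeiu formula twice gives
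\[
 \mathcal IF(t,x)=\int_{\mathcal C}\mathsf K(x/y)\,\phi_y(t)\dd^2y,\qquad|\phi_y|\leq Cd(y)^{\varsigma+2},
\]
where $\mathcal C=\{|y|<e^{1/10}\}\setminus\overline{\mathcal U}$.

Fix $y\in\mathcal C$, and let $\rho=\log|y|\asymp|y-1|$. Choose indices $j_\pm$, independent of $t$, with
\[
 c\rho\leq\log|x_{j_-}|\leq\rho/2,\qquad2\rho\leq\log|x_{j_+}|\leq C\rho.
\]
Let $\gamma$ be the path from $x_{j_-}$ through $y$ to $x_{j_+}$ that consists of two straight segments in the variable $\log w$. The function $\log|w|-|\arg w|/100$ is concave in that variable. So for $w\in\gamma$ and $x\in\mathcal U$,
\begin{equation}\label{path}
 \bigl|\log|w/y|\bigr|\asymp|w-y|,\qquad|x-w|\geq c(|x-y|+|w-y|).
\end{equation}

For $\Im u\neq0$ put
\[
 \phi^\sharp(u)=\frac1{2\pi i}\int_{\mathbb R}\frac{e^{-(s-u)^2/\rho^2}}{s-u}\,\phi_y(s/\nu)\dd s.
\]
This function is holomorphic in each half-plane and jumps by $\phi_y(u/\nu)$ across the real axis. For $|\Im u|\leq C\rho$, the three quantities
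\begin{equation}\label{sharp}
 \frac{|\phi^\sharp(u)|}{\log(2+\rho/|\Im u|)},\qquad|\Im u|\,|(\phi^\sharp)'(u)|,\qquad|\phi^\sharp(u)-\phi^\sharp(\bar u)|
\end{equation}
are at most $C\|\phi_y\|_\infty$. Define
\[
 \Theta(t,w)=\phi^\sharp\bigl(\nu t+i\log(w/y)\bigr),\qquad
 G_y(t,x)=\int_\gamma\mathsf K(x/w)\,\Theta(t,w)\frac{\mathrm dw}w.
\]
We have $\Theta_t=-i\nu w\Theta_w$ and $x\partial_x\mathsf K(x/w)=-w\partial_w\mathsf K(x/w)$. Applying $\partial_t+i\nu x\partial_x$ therefore produces an exact derivative along each segment. Taking into account the jump at $y$ and the motion of the endpoints, we get
\begin{equation}\label{Gy}
 (\partial_t+i\nu x\partial_x)G_y=i\nu\mathsf K(x/y)\phi_y(t)+\Bigl[\Bigl(\frac{\dot x_j}{x_j}-i\nu\Bigr)\Theta(t,x_j)\mathsf K(x/x_j)\Bigr]_{j=j_-}^{j=j_+}.
\end{equation}
This is immediate for smooth $\phi_y$ and follows in general by approximation.

We claim that $|\partial_x^nG_y|\leq C\|\phi_y\|_\infty\ell^{-2-n}$ for $n\leq6$, where $\ell=|x-y|$. Let $h=\min\{\ell,\rho\}$ and $\Theta_0=\phi^\sharp(\nu t+ih)$. By \eqref{path} and \eqref{sharp},
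\[
 |\Theta-\Theta_0|\leq C\|\phi_y\|_\infty\bigl(1+|\log(s/h)|\bigr),\qquad s=|w-y|.
\]
Integration against $(\ell+s)^{-3-n}$ over $0<s<C\rho$ gives the claimed bound for this part. In the part with the constant $\Theta_0$, deform $\gamma$ into the segment joining its endpoints, which lies at distance at least $c(\ell+\rho)$ from $x$. That part is at most $C\|\phi_y\|_\infty\rho\log(2+\rho/h)(\ell+\rho)^{-3-n}$, and the claim follows.

Put $G=(i\nu)^{-1}\int_{\mathcal C}G_y\dd^2y$. Since $d(y)\leq|x-y|$, the claim gives $\|G\|_{\varsigma+2}\leq C/\nu$. Integrating \eqref{Gy} in $y$ yields
\[
 G_t+i\nu xG_x+i\nu\sum_j\mathsf p_j\mathsf K(x/x_j)=\mathcal IF.
\]
Only points with $\rho\asymp g_j$ contribute to $\mathsf p_j$, and they fill an area $O(g_j^2)$. So \eqref{xj} and \eqref{sharp} give $|\mathsf p_j|\leq Cg_j^{\varsigma+4}/\nu$ and $|\dot{\mathsf p}_j|\leq Cg_j^{\varsigma+3}$. Then $W=xG_x$ solves \eqref{linear}, and the bound for $W_t$ follows from that equation and \eqref{poles}.
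\end{proof}

\subsection{The boundary of the patch}

In this subsection $z$ and $z_j$ are measured from $z_0$. Let $f_0$ be the ambient field of the patch. For a function holomorphic in an annulus about $0$, we denote by $P_+$ the part of its Laurent series with nonnegative powers, continued analytically.

\begin{lemma}\label{schwarz}
Let $h(t,z)$ be holomorphic for $|z|<\frac12$, with $h(t,0)=0$ and $|h|+|h_t|\leq C/\nu$. There is a domain $\mathcal P(t)$, of area $\pi\delta^2$ and barycenter $0$, such that $h_e=\bar z-h$ extends from $\partial\mathcal P$ to a bounded holomorphic function outside $\mathcal P$. The curve $\delta^{-1}\partial\mathcal P$ is $O(1/\nu)$-close in $C^2$ to the unit circle and moves with speed $O(1/\nu)$. Moreover, $|h_e|\leq C\delta$, and $|h_e|+|\partial_th_e|\leq C/\nu$ for $|z|\geq\frac1{10}$.

Let $S=h+h_e$, let $\Psi$ be $i\nu h-if_0$ minus its mean over $\mathcal P$, and put $\Psi^*(w)=\overline{\Psi(\bar w)}$. Suppose that
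\begin{equation}\label{patch}
 h_t+i\nu zh_z+P_+[\Psi^*(S)S_z]+if_0\quad\text{is independent of }z.
\end{equation}
Then the uniform patch of mass $1$ on $\mathcal P$ moves with the fluid velocity minus its mean over $\mathcal P$.
\end{lemma}

\begin{proof}
Rescale by $\delta$. The function $\hat h(w)=h(\delta w)/\delta$ is $O(1/\nu)$ for $|w|<3$. We seek the exterior conformal map $Z(w)=rw+\sum_{n\geq0}c_nw^{-n}$, with $r>0$ and $\sum(1+n)^2|c_n|<\infty$. The positive Fourier coefficients of $\bar Z-\hat h(Z)$ must vanish on $|w|=1$, and the area and barycenter are prescribed. At the disk, the linearization of these conditions gives $\bar c_n$ for $n\geq1$, and nonzero multiples of $r$ and $c_0$. The implicit function theorem gives $Z$, with Lipschitz dependence on $\hat h$.

By Green's formula, the field of the patch is $\nu(h_e-h_e(\infty))$ outside and $\nu(\bar z-h-h_e(\infty))$ inside. Also $h_e(\infty)$ and its time derivative are $O(\delta/\nu)$. This gives the bounds on $h_e$.

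The velocity minus its mean is thus given on $\mathcal P$ by $\bar u=-i\nu\bar z+\Psi$. On the boundary, where $S=\bar z$, we have $u=i\nu z+\Psi^*(S)$, and $\bar u=-i\nu h_e-if_0$ up to a constant. By \eqref{patch}, $\mathcal E=S_t+uS_z-\bar u$ extends to a bounded holomorphic function outside $\mathcal P$.

Let $v$ be $u$ minus the velocity of a parametrization of $\partial\mathcal P$. Differentiating $S=\bar z$ gives $\mathcal E\dd z=v\dd\bar z-\bar v\dd z$, which is a constant imaginary multiple of $(v\cdot n)\dd s$. The area and the barycenter are fixed and $u$ has mean zero, so $\oint\mathcal E\dd z=\oint z\mathcal E\dd z=0$. Hence $\mathcal E$ has a primitive $cz+O(z^{-2})$ whose real part is constant on $\partial\mathcal P$. Composing with the conformal map and comparing Fourier coefficients gives $cc_1=-\bar cr$. Since $|c_1|<r$, we get $c=0$. The primitive is then constant, so $v\cdot n=0$.
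\end{proof}

We now solve \eqref{patch} for $H(t,x)=h(t,ax)$, working modulo functions of $t$. Put $w=\Psi^*(S)/a$ and $b=w|_{x=1}$. Then \eqref{patch} becomes
\begin{equation}\label{Heq}
 H_t+VxH_x+N+if_0=0,
\end{equation}
where
\[
 V=i\nu-\dot a/a+b,\qquad N=P_+[(w-bx)H_x+w\,\partial_xh_e].
\]

Split $f_0=f_m+\sum_jQ_j(z-z_j)^{-3}+f_r$, where $f_m=\sum_{j\geq1}\mu_j/(z-z_j)$. By \eqref{far} and \eqref{sizes}, $\|f_r\|_\varsigma\leq C\nu^{-3/2}$. We have $\mu_j\leq Cg_j^\varsigma$ and, since $2.1\cdot1.26<3$, also $\mu_j|\dot x_j|\leq Cg_j^{\varsigma+1}$. By \eqref{xj} and \eqref{poles}, the function $\Phi=-i\mathcal If_m$ therefore satisfies
\[
 \|\Phi\|_\varsigma+\|\Phi_t\|_\varsigma+\|\mathcal I\Phi_{tt}\|_\varsigma\leq C.
\]

The remaining trial data of the unit are functions $b(t)$ and $W(t,x)$ with
\begin{equation}\label{W}
 |b|+|\dot b|\leq1,\qquad\nu\|W\|_{\varsigma+1}+\|W_t\|_\varsigma\leq\beta.
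\end{equation}
Form $V$ with the trial $b$. Let $\Pi[P]=-i\sum_jP_j(z-z_j)^{-3}$, and set
\[
 H=H^\circ+\Pi[P+D]+W,\qquad H^\circ=\frac\Phi V+\frac{\mathcal I\Phi_t}{\nu^2}.
\]
We subtract $H(t,0)$. Then $\|H\|_\varsigma+\sup|H_t|\leq C/\nu$, so Lemma~\ref{schwarz} applies. The rescaled domain $\delta^{-1}\mathcal P$ gives the new body of the patch. It satisfies \eqref{lip} and $|Q|\leq C/\nu\leq\delta$.

For $|z|\leq\frac13$, the functions $\Psi$ and $\Psi_t$ are bounded. Since $\Psi$ has mean zero on $\mathcal P$, whose barycenter is $0$, their values at $0$ are $O(\delta^2)$. It follows that on $\mathcal U\cap\{|x|>\frac18\}$ the function $w$ is $O(1/\nu)$ in $C^\varsigma$, and $w_t=O(1/\nu)$. We take $w|_{x=1}$ as the new $b$; it satisfies \eqref{W}. We form $N$ with this new value.

We claim that $\|N\|_\varsigma\leq C\nu^{-2}$. Up to terms that are $O(\nu^{-2})$ in $C^\varsigma$, we have $xH_x=-i(f_m-f_m(0))/V$. The only term needing attention is thus the product of $u=w-bx$ with $f_m/V$. Since $u(1)=0$,
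\[
 |u|\leq C|x-1|/\nu,\qquad|u'|\leq C/\nu,\qquad|u''|\leq Cd^{\varsigma-2}/\nu,
\]
whereas
\[
 |f_m|\leq C,\qquad|f_m'|\leq C|x-1|^{\varsigma-2},\qquad|f_m''|\leq C|x-1|^{\varsigma-3}.
\]
Hence $|(uf_m)''|\leq Cd^{\varsigma-2}/\nu$. The projection $P_+$ subtracts a Cauchy integral over $|x|=\frac14$, which is harmless. This proves the claim.

Replace $Q_j$ by $Q_j^\nom$ in the last term of \eqref{Heq}. The equation becomes
\[
 W_t+i\nu x\partial_x(W+\Pi[P])=F,
\]
where
\begin{align*}
 -F={}&\Bigl(\frac1V+\frac V{\nu^2}\Bigr)\Phi_t-\frac{\dot V}{V^2}\Phi+\frac{\mathcal I\Phi_{tt}}{\nu^2}+N+if_r\\
 &+(V-i\nu)x\partial_x(W+\Pi[P+D])+\bigl(\partial_t\Pi[P+D]-\Pi[\dot P+\dot D]\bigr)\\
 &+i\nu x\partial_x\Pi[D]-\Pi[e_j+\mathbf 1_{j=1}q^\circ].
\end{align*}
We estimate these terms in $\|\cdot\|_\varsigma$. Both $V-i\nu$ and $\dot V$ are bounded, so the first line is $O(\nu^{-3/2})$. By \eqref{P}, \eqref{errors}, \eqref{poles} and \eqref{W}, the second line is $O(\beta/\nu)$, and the third is $O(\nu\beta^2+\eta\beta+\nu^{-11/8})$. Therefore
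\[
 \|F\|_\varsigma\leq C\nu^{-11/8}=o(\beta).
\]
Apply Lemma~\ref{control} to $F$. Its output defines the new $W$ and the new $P_j=i\mathsf p_jz_j^3$. For large $\nu$ they satisfy \eqref{W} and \eqref{P}. This completes the construction at a unit.

\begin{proposition}\label{unit}
Fix $\nu$ large. For any $\nu^{-2}$-slow ambient field and any trial data, the construction at a unit yields admissible new data for the unit and its patch, and inputs of type (b) for its clusters. At a fixed point, $|\int_0^t\mathcal T|\leq1$, the centers satisfy \eqref{centers}, and the patch moves with the fluid velocity minus its mean.
\end{proposition}

\begin{proof}
The first assertion has been proved. At a fixed point $Q_j^\nom=Q_j$, and the trial values of $b,W,P_j$ equal the new ones. So \eqref{Heq} holds, and Lemma~\ref{schwarz} applies. Also $\dot J=\mathcal T$, and \eqref{J} gives the torque bound.

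The integral of $\mathcal T_0$ is the change in the second moment of the patch, which is $O(\delta^2)$. For $j\geq1$, Proposition~\ref{cluster} gives $|\int_0^t\mathcal T_j|\leq\kappa_j$. As long as $\chi=0$, the equations \eqref{centers} hold, since $e^{\xi_*}=A$. Then \eqref{balance} gives $I_0|A|^2=I_0+O(1/\nu)$. Hence $||A|-1|<\delta$, and $\chi=0$ for all time.
\end{proof}

We now fix $s_u$ so small that the units inside a cluster receive $\nu^{-2}$-slow fields.

\section{Growth of the vorticity support}\label{growth}

\subsection{The construction at the root}

The root has no ambient field. Its children are a steered cluster of mass $1$ and size $1$, and units of masses $m_k$ and sizes $s_k=(m_k/\nu_k)^{1/2}$, $k\geq1$. The center of the cluster is $z_0=-\sum m_kz_k$, and the total mass is $M=1+\sum m_k$.

\begin{proposition}\label{root}
The parameters can be chosen so that $\sum m_k\nu_k<\infty$, $s_k\to0$, and the following holds for any trial data. The cluster receives an input of type (c), and the units receive $\nu^{-2}$-slow fields. There is a curve $z_*$ such that, for every $t\geq0$,
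\[
 |z_*(t)|^4\geq q_0t,\qquad\lim_{k\to\infty}z_k(t)=z_*(t).
\]
At a fixed point, the centers satisfy \eqref{centers} with $f=0$, and the torque on the cluster obeys $|\int_0^t\mathcal T_0|\leq\theta^2$.
\end{proposition}

\begin{proof}
We choose, in this order, a large $C_2$, a small $\epsilon_2$, a small $w$, a large $r_0$, and a rapidly increasing sequence $\Lambda_k\gg r_0$ with $\Lambda_{k+1}\geq\Lambda_k^5$. Put $\delta_k=e^{-2\Lambda_k}$, $w_k=10^{-k}w$ and $T_k=C_2\Lambda_k^4$. Finally, $\nu_k$ is large and then $m_k$ is small, depending on $\Lambda_k$. In particular $s_k\leq e^{-3\Lambda_k}$.

\emph{Step 1: The equations.} Let $\tilde f$ be the total field of the trial bodies, with two changes. We add $(Q_0^\nom-Q_0)z^{-3}$, where $Q_0$ is the trial quadrupole of the cluster. We also multiply the field of the $k$th unit by a smooth cutoff, equal to $0$ for $|z-z_k|\leq\delta_k/4$ and to $1$ for $|z-z_k|\geq\delta_k/2$. Solve
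\[
 \dot{\bar z}_*=-i\tilde f(z_*),\quad z_*(0)=r_0,\qquad\dot{\bar z}_k=-\frac i{m_k}\int\tilde f\dd\sigma_k.
\]
The initial points $z_k(0)$ are given in Step 2. Write $z_*=r_*e^{i\vartheta_*}$ and $z_k=r_ke^{i\vartheta_k}$. The request to the cluster is
\[
 q=q_*+\sum_k\dot P_k-z_0^2-\sum_k\int y^2\dd\sigma_k,\qquad q_*=\tfrac12q_0\,e^{i(2\vartheta_*+\pi/4)}.
\]
Here $P_k=0$ for $t\leq T_k$, and afterwards
\[
 \dot P_k=-iw_k\sat\bigl(r_k-r_k(T_k)\bigr)e^{2i\vartheta_k}-\Lambda_k^{-3}P_k.
\]
Thus $|P_k|\leq w_k\Lambda_k^3$ and $|\dot P_k|\leq2w_k$.

We shall show that $r_0/2<r_k<\Lambda_k^2$ for all time. While this holds, the system is Lipschitz and $|q|\leq q_0$. If the $m_k$ are small enough, then for $|z|\geq r_0/2$,
\[
 \tilde f=Mz^{-1}+\tilde Qz^{-3}+O(|z|^{-4}),\qquad\tilde Q=q_*+\sum_k\dot P_k+\dot D,
\]
and the remainder has gradient $O(|z|^{-5})$. Hence $z_*$ and all the $z_k$ satisfy
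\begin{equation}\label{polar}
 \dot r=r^{-3}\bigl(\Im(\tilde Qe^{-2i\vartheta})+O(1/r)\bigr),\qquad\dot\vartheta=Mr^{-2}+O(r^{-4}).
\end{equation}
By parts, the integral of $\dot De^{-2i\vartheta}$ over an interval of length $T$ is $O(1+T/\min r^2)$. For $z_*$, the term $q_*$ contributes $\sqrt2q_0$ to $\frac{\mathrm d}{\mathrm dt}r_*^4$. So
\begin{equation}\label{marker}
 q_0(t'-t)-C\leq r_*(t')^4-r_*(t)^4\leq2q_0(t'-t)+C\qquad(t<t').
\end{equation}

\emph{Step 2: The $k$th unit leaves $z_*$.} Put $x=\vartheta_k-\vartheta_*$, $y=r_*-r_k$ and $\mathrm d\tau=r_*^{-3}\dd t$. Subtract the equations for $z_k$ and $z_*$, and integrate the term $\dot D$ by parts. On $\tau$-intervals of bounded length, and for bounded $(x,y)$, the pair $(x,y)$ follows a solution of
\begin{equation}\label{pend}
 x'=2y,\qquad y'=\tfrac12q_0\bigl(\sin\tfrac\pi4-\sin(\tfrac\pi4-2x)\bigr).
\end{equation}
The error is an arbitrarily small multiple of $|x|+|y|+\delta_k$, provided that $w$, $1/r_0$ and $M-1$ are small. The term $\delta_k$ accounts for the size of the unit.

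The origin is a saddle of \eqref{pend}, with unstable direction in the positive quadrant. Start $(x,y)$ on this direction at distance $e^{-\Lambda_k}$. Near the origin, the time-one map sends a narrow cone about this direction strictly into itself and expands it. So $(x,y)$ stays in the cone until it reaches a fixed small size, at a time $\tau\asymp\Lambda_k$.

The right side of the equation for $y'$ is positive for $0<x<3\pi/4$, has period $\pi$, and has positive mean. Therefore $y$ stays positive and tends to infinity along the solutions of \eqref{pend} that leave through the cone. It follows that $y$ reaches $2\epsilon_2^{-2}$ after a further bounded $\tau$-time, say at $t=t_k$. By \eqref{marker}, $r_*(t_k)\asymp\Lambda_k$, with constants depending only on $q_0$. Fix $C_2$ so that $r_*(T_k)\geq4r_*(t_k)$.

\emph{Step 3: It is left behind.} Let $r=r_k<r_*$, and consider an interval of length $T\leq r^3$. By \eqref{polar}, the angles $\vartheta_k$ and $\vartheta_*$ are affine on it up to $O(T^2r^{-6}+1/r)$. Their slopes differ by at least $c\min\{y,r\}r^{-3}$. Hence
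\begin{equation}\label{beat}
 \frac1T\Bigl|\int q_*e^{-2i\vartheta_k}\Bigr|\leq C\Bigl(\frac{T^2}{r^6}+\frac1r+\frac{r^3}{T\min\{y,r\}}\Bigr).
\end{equation}
Take $T=\epsilon_2r^3$. While $y\geq\epsilon_2^{-2}$ and $r\asymp\Lambda_k$, we obtain
\[
 |r_k(t)^4-r_k(t_k)^4|\leq C\epsilon_2(t-t_k+\Lambda_k^3).
\]
For small $\epsilon_2$, comparison with \eqref{marker} shows that these conditions persist on $[t_k,T_k]$. It also shows that $\frac12\leq r_k/r_*(t_k)\leq2$ there.

\emph{Step 4: It is then held in place.} For $t\geq T_k$, and while $|r_k-r_k(T_k)|\leq2$, we have $y\geq c\Lambda_k$. Take $T=r^{5/2}$, over which $r_k$ varies by $O(r^{-1/2})$. We compute the mean of $\Im(\tilde Qe^{-2i\vartheta_k})$ on such an interval.

The term $q_*$ contributes $O(r^{-1/2})$, by \eqref{beat}. The terms $\dot D$ and $\dot P_l$ with $l<k$ contribute $O((1+\Lambda_{k-1}^3)r^{-2})$, by parts, where $\Lambda_0=0$. The slow term $\Lambda_k^{-3}P_k$ contributes $O(r^{-1/2})$, also by parts. The terms with $l>k$ contribute at most $2w_k/9$. What remains is $-w_k\sat(r_k-r_k(T_k))$.

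Since $\Lambda_k$ is large in terms of $w_k$ and $\Lambda_{k-1}$, this last term dominates when $|r_k-r_k(T_k)|\geq1$. So $|r_k-r_k(T_k)|<2$ for all $t\geq T_k$. This proves $r_0/2<r_k<\Lambda_k^2$, and the solution is global.

\emph{Step 5: Conclusion.} We have shown that $|z_k-z_*|\geq ce^{-\Lambda_k}$ at all times. For $\tau\leq\Lambda_l^{1/2}$, Step 2 gives $|z_l-z_*|\leq e^{-\Lambda_l/2}$. At later times $r_l\geq c\Lambda_l^{1/2}$. Hence $z_l(t)\to z_*(t)$, and $|z_k-z_l|\geq\delta_k$ whenever $k<l$. So the cutoffs do not affect the interaction of distinct units.

Since the masses are small, the strain on the $k$th unit is $\asymp r_k^{-2}$. The derivatives $f_k''$ and $\partial_tf_k'$ near $z_k$ are bounded in terms of $\Lambda_k$ alone. In the unit's own scale the field is therefore $\nu^{-2}$-slow, if $\nu_k$ is large and $m_k$ is small. The cluster's ambient field satisfies (c) for the same reason.

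At a fixed point $Q_0^\nom=Q_0$, so \eqref{centers} holds for the units. It holds for $z_0$ because the mutual forces cancel. Finally, \eqref{balance} and Proposition~\ref{unit} give $|\int_0^t\mathcal T_0|\leq C\sum m_k\Lambda_k^4\leq\theta^2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Existence of a fixed point.} We give bodies the topology of weak convergence, locally uniformly in time. We give the errors $e$ the weak-$*$ topology of $L^\infty$. We give $D,\xi_*,P_j,b,W$ the topology of locally uniform convergence. By the Arzel\`a--Ascoli and Banach--Alaoglu theorems, each set of trial data is nonempty, convex, compact and metrizable. So is their countable product. Propositions~\ref{cluster}, \ref{unit} and~\ref{root} define a map of this product into itself.

To see that the map is continuous, take a convergent sequence of trial data and argue by induction on the depth. The ambient fields converge locally uniformly, and the requests converge weakly-$*$.

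In each ordinary differential equation above, the coefficients that converge only weakly, namely $e,\dot D,\dot P_j,q$, enter linearly. The solutions are equicontinuous, and the limiting problem has a unique solution. So the solutions converge. This includes the integral equation for $\zeta$. Infinite sums are handled by dominated convergence.

In a unit, the $\ddot z_j$ are bounded, so the $\dot z_j$ converge locally uniformly. Hence so do $H$, the patch, the new $b$, and $N$. Every term of $F$ is then a weakly convergent factor times a strongly convergent one. The formulas in Lemma~\ref{control} are linear in $F$ and involve only uniformly H\"older boundary values and dominated integrals. So the new $W$ and $P_j$ converge.

The Schauder--Tychonoff theorem now gives a fixed point. By the three propositions, \eqref{centers} holds at every node, and every patch moves with the fluid velocity minus its mean.

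\emph{Step 2: The vorticity.} Composing the placements, we obtain a measure $\sigma_v(t)$ in the plane for every node $v$, equal to the sum of the measures of its children. Every cluster or unit passes a fixed fraction of its mass to patches within two generations. So the total mass of the clusters and units at depth $n$ tends to zero. The measure at the root is therefore a sum of disjoint patches; call it $\omega\dd\mathbf x/2\pi$.

Placing a body with mass $\mu$ and size $s$ multiplies the $p$th power of its $L^p$ norm by $\mu^ps^{2-2p}$. Let $a_{cc}(p)$, $a_{cu}(p)$ and $a_{uc}(p)$ be the sums of these factors over, respectively, the cluster child of a cluster, the two units of a cluster, and the clusters of a unit. The last series has geometric bounds, so all three are continuous near $p=1$. At $p=1$ we have $a_{cc}+a_{cu}=1$ and $a_{uc}<1$. Hence $a_{cc}+a_{cu}a_{uc}<1$ for some $p\in(1,2)$.

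The sum over all branches below a cluster or unit is then a convergent geometric series. At the root, $\sum m_k^ps_k^{2-2p}=\sum m_k\nu_k^{p-1}<\infty$. Each patch is continuous in time with constant $L^p$ norm. Thus $\omega\in C([0,\infty);L^1\cap L^p)$.

\emph{Step 3: The equation.} Let $\mathbf u_v$ be the velocity generated by the mass outside $\sigma_v$. By \eqref{centers} and induction, the barycenter of $\sigma_v$ moves with the mean of $\mathbf u_v$. In particular, every patch moves with the full velocity. For a test function $\varphi$ put
\[
 \mathcal R_v=\frac{\mathrm d}{\mathrm dt}\int\varphi\dd\sigma_v-\int\nabla\varphi\cdot\mathbf u_v\dd\sigma_v-2\pi\iint\mathcal H_\varphi\dd\sigma_v\dd\sigma_v.
\]
This vanishes for patches. Symmetrizing the mutual interactions shows that $\mathcal R_v$ is the sum of $\mathcal R_{v'}$ over the children $v'$ of $v$; at a single node all the sums converge absolutely.

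For a cluster or unit of mass $\mu$ and size $s$, we have $|\mathcal R_v|\leq C\mu^2\|D^2\varphi\|_\infty$. Indeed, the last term obeys this bound. By \eqref{lip}, so does the first, apart from the contribution of the barycenter. That contribution cancels the second term up to $C\mu s^2\sup|\nabla\mathbf u_v|\,\|D^2\varphi\|_\infty$, and $|\nabla\mathbf u_v|\leq C\mu/s^2$ on the convex hull of the support.

Sum over the nodes at depth $n$ and let $n\to\infty$. We find that $\mathcal R$ vanishes at the root, which is \eqref{weak}.

\emph{Step 4: The support.} The center of vorticity is $0$, and the initial support is bounded. For each $k$, the support of $\omega(t)$ meets the disk of radius $2s_k$ about $z_k(t)$. Since it is closed, it contains $z_*(t)$. Proposition~\ref{root} gives $R(t)\geq(q_0t)^{1/4}$. A rescaling of space and time normalizes the circulation and the initial support.
\end{proof}

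\begin{proof}[Proof of Corollary~\ref{cor}]
Conservation of the moment of inertia bounds $R(t)$ below by a positive constant. Combine this with Theorem~\ref{main} and \eqref{upper}. The center of vorticity lies in the convex hull of the support, so $R(t)\leq\operatorname{diam}\supp\omega(t)\leq2R(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} M. Berti, Z. Hassainia and N. Masmoudi, Time quasi-periodic vortex patches of Euler equation in the plane, \emph{Invent. Math.} 233 (2023), 1279--1391.

\bibitem{BBC} A. Bohun, F. Bouchut and G. Crippa, Lagrangian solutions to the 2D Euler system with $L^1$ vorticity and infinite energy, \emph{Nonlinear Anal.} 132 (2016), 160--172.

\bibitem{CFW} D. Cao, J. Fan and G. Wang, An improved bound on the support diameter of nonnegative planar Euler vorticity, arXiv:2609.16869.

\bibitem{Choi} H. Choi, Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity, arXiv:2610.37653.

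\bibitem{Dav} P. J. Davis, \emph{The Schwarz Function and Its Applications}, Mathematical Association of America, 1974.

\bibitem{Dyn} E. M. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{FGL} J. Fan, D. Guo and X. Luo, Large diameter growth for vortex patches, arXiv:2611.23059.

\bibitem{FS} L. Friedland and A. G. Shagalov, Resonant formation and control of 2D symmetric vortex waves, \emph{Phys. Rev. Lett.} 85 (2000), 2941--2944.

\bibitem{GH} O. Glass and T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, \emph{J. Math. Pures Appl.} 93 (2010), 61--90.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity, arXiv:2610.40553.

\bibitem{Ift} D. Iftimie, \'Evolution de tourbillon \`a support compact, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1999), 1--8.

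\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of compactly supported planar vorticity, \emph{Comm. Partial Differential Equations} 24 (1999), 1709--1730.

\bibitem{LL} M. C. Lopes Filho and H. J. Nussenzveig Lopes, An extension of Marchioro's bound on the growth of a vortex patch to flows with $L^p$ vorticity, \emph{SIAM J. Math. Anal.} 29 (1998), 596--599.

\bibitem{Mar} C. Marchioro, Bounds on the growth of the support of a vortex patch, \emph{Comm. Math. Phys.} 164 (1994), 507--524.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993), 49--61.

\bibitem{Rob} G. E. Roberts, Stability of relative equilibria in the planar $n$-vortex problem, \emph{SIAM J. Appl. Dyn. Syst.} 12 (2013), 1114--1134.

\bibitem{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

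\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, Conformal maps and integrable hierarchies, \emph{Comm. Math. Phys.} 213 (2000), 523--538.

\bibitem{Zba} S. Zbarsky, From point vortices to vortex patches in self-similar expanding configurations, \emph{Comm. Math. Phys.} 388 (2021), 707--733.

\end{thebibliography}

\end{document}
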